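\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Lemma}{{\bfseries Lemma}}
\newtheorem{Cor}[Lemma]{{\bfseries Corollary}}
\newtheorem{Theo}[Lemma]{{\bfseries Theorem}}

\DeclareMathOperator{\Aut}{Aut}

\title{\vspace{-1cm}\hfill{\normalsize MSC2010 20D20, 20E34}\\ \vspace{1cm}
\bfseries A short proof of the conjugacy criterion for Hall subgroups in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the $\pi$-Hall subgroups of a finite group $G$ form a single conjugacy class. Vdovin and Revin proved that the same is then true of $HA$, for every $\pi$-Hall subgroup $H$ and every normal subgroup $A$ of $G$. We give a short proof of this theorem, based on a supplement to $A$ that has $\pi'$-index and meets $A$ in a $\pi$-separable subgroup.
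\end{abstract}

\section*{Introduction}

Fix a set $\pi$ of primes and write $\pi'$ for its complement. A {\it $\pi$-number} is a positive integer whose prime divisors all lie in $\pi$, and a {\it $\pi$-group} is a finite group whose order is a $\pi$-number. A {\it $\pi$-Hall subgroup} is a $\pi$-subgroup whose index is a $\pi'$-number. In the notation of P.~Hall \cite{Hall}, $G\in E_\pi$ means that $G$ has a $\pi$-Hall subgroup, and $G\in C_\pi$ means that $G$ has exactly one conjugacy class of them. Statements that depend on the classification of finite simple groups are marked (mod CFSG).

Extensions of $C_\pi$-groups by $C_\pi$-groups lie in $C_\pi$ by Chunikhin's theorem, whereas normal subgroups of $C_\pi$-groups need not (see the example in \cite{Conj}). Our aim is a short proof of the following two results of Vdovin and Revin \cite[Theorem~1 and Corollary~2]{Conj}.

\begin{Theo}\label{Main} {\em (mod CFSG)}
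If $G\in C_\pi$, $A\unlhd G$, and $H$ is a $\pi$-Hall subgroup of $G$, then $HA\in C_\pi$.
\end{Theo}

\begin{Cor}\label{Criterion} {\em (the conjugacy criterion, mod CFSG)}
Let $A\unlhd G$. Then $G\in C_\pi$ if and only if $G/A\in C_\pi$ and $X\in C_\pi$ for some {\rm(}equivalently, every{\rm)} $\pi$-Hall subgroup $X/A$ of $G/A$.
\end{Cor}

We know of two earlier proofs. Both rest on the count of the classes of Hall subgroups in simple and almost simple groups \cite{Numb}, and both also need the existence criterion of \cite{Exist}. The original proof \cite{Conj} counts the classes of $G$-induced Hall subgroups in a minimal counterexample. It passes to quotients by means of \cite[Corollary~9]{Exist}, which depends on work of Gross \cite{Gross}.

The second and simpler proof, due to Revin and Vdovin \cite[Corollary~1]{Frat}, is the closest to ours. It first establishes a Frattini argument for Hall subgroups. For a simple subnormal subgroup $S$ of $G$, it quotes \cite[Theorem~4]{Exist} to see that the group induced by $G$ on $S$ lies in $E_\pi$. It then finds an invariant class of Hall subgroups of $S$ by means of the Schreier conjecture, Hall's theorem on solvable groups, and the almost simple case of \cite{Numb}. An induction with three cases extends the result to all normal subgroups. (It is also known that $C_\pi$ passes to all overgroups of a $\pi$-Hall subgroup \cite{Pron}, but the proof of that fact uses Theorem~\ref{Main}.)

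The proof below is shorter for two reasons. First, a single orbit count for $N_G(S)$ gives the invariant class (Lemma~\ref{Minimal}). So the existence criterion, the Schreier conjecture, almost simple groups, and induced Hall subgroups all drop out of the argument. Second, the induction is carried out for a supplement to $A$ instead of a Hall subgroup of $A$ (Lemma~\ref{Supplement}), and then it has no cases. Apart from textbook facts, we quote only Theorem~\ref{Simple}, which concerns the classes of Hall subgroups of a simple group. Both earlier proofs depend on both parts of that theorem, and we do not remove this dependence on the classification.

Several ideas are borrowed. Examining an action on at most four classes, and placing a $p$-element in a Hall subgroup by Sylow's theorem, come from the proofs of \cite[Lemma~10 and Theorem~4]{Exist}. The passage from a simple factor to a minimal normal subgroup is that of \cite[Lemma~10]{Frat}; see also \cite[Lemma~16]{Conj}. The use of $\pi$-separable normalizers goes back to the proof of Chunikhin's theorem.

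\section{Notation and preliminary results}

All groups are finite. A group is {\it $\pi$-separable} if it has a subnormal series in which each factor is a $\pi$-group or a $\pi'$-group. Subgroups and extensions of $\pi$-separable groups are $\pi$-separable. The first lemma is classical.

\begin{Lemma}\label{Base} {\rm (\cite[Lemma~1]{Hall}, \cite[Ch.~V, Theorem~3.7]{Suz})}

{\rm (1)} If $A\unlhd G$ and $H$ is a $\pi$-Hall subgroup of $G$, then $H\cap A$ and $HA/A$ are $\pi$-Hall subgroups of $A$ and $G/A$, respectively.

{\rm (2)} Every $\pi$-separable group lies in $C_\pi$.
\end{Lemma}

\begin{Theo}\label{Simple} {\em (\cite[Theorem~1.1 and Lemma~8.2]{Numb}, mod CFSG)}
Let $S$ be a nonabelian simple $E_\pi$-group with exactly $k$ conjugacy classes of $\pi$-Hall subgroups.

{\rm (1)} The number $k$ is a $\pi$-number and belongs to $\{1,2,3,4,9\}$.

{\rm (2)} If $k=9$, then one of the classes is $\Aut(S)$-invariant.
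\end{Theo}

Part (1) is \cite[Theorem~1.1]{Numb} for the simple group itself. Part (2) is quoted in the form in which it is used in the proof of \cite[Lemma~10]{Exist}.

\begin{Lemma}\label{Minimal} {\rm (mod CFSG)}
If $M$ is a minimal normal subgroup of an $E_\pi$-group $G$, then $G=MN_G(V)$ for some $\pi$-Hall subgroup $V$ of $M$.
\end{Lemma}

\begin{proof}
If $M$ is abelian, then its $\pi$-Hall subgroup is normal in $G$. So let $M=S_1\times\dots\times S_m$, where the $S_i$ are nonabelian simple groups permuted transitively by $G$. Put $S=S_1$ and $R=N_G(S)$. Since $S\unlhd M\unlhd G$, every $\pi$-Hall subgroup of $G$ meets $S$ in a $\pi$-Hall subgroup of $S$. In particular, $S\in E_\pi$.

We claim that $R$ fixes one of the $k$ classes of $\pi$-Hall subgroups of $S$. Otherwise $k\le 4$ by Theorem~\ref{Simple}, and the list of orbit lengths of $R$ on these classes is $(2)$, $(3)$, $(4)$, or $(2,2)$. Thus some prime $p$ divides every orbit length. Then $p$ divides $k$, and so $p\in\pi$. Let $P$ be a Sylow $p$-subgroup of $R$. Each $\pi$-Hall subgroup of $G$ contains a Sylow $p$-subgroup of $G$, so by Sylow's theorem $P$ lies in some $\pi$-Hall subgroup $K$ of $G$. Now $P$ normalizes $K\cap S$. Hence the class of $K\cap S$ lies in an orbit whose length divides $|R:P|$ and is therefore prime to $p$, a contradiction.

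Let $\mathcal K$ be a class fixed by $R$. For each $i$ choose $x\in G$ with $S^x=S_i$, and put $\mathcal K_i=\mathcal K^x$. This class of $\pi$-Hall subgroups of $S_i$ does not depend on $x$, because $x$ is determined up to left multiplication by an element of $R$. Hence $G$ permutes $\mathcal K_1,\dots,\mathcal K_m$. The products $V_1\times\dots\times V_m$ with $V_i\in\mathcal K_i$ therefore form a $G$-invariant set. They also form a single $M$-class of $\pi$-Hall subgroups of $M$, so $G=MN_G(V)$ for any one of them, $V$.
\end{proof}

\begin{Lemma}\label{Supplement} {\rm (mod CFSG)}
If $A$ is a normal subgroup of an $E_\pi$-group $G$, then there is $N\le G$ such that
$$
G=AN,\qquad |G:N| \text{ is a $\pi'$-number},\qquad A\cap N \text{ is $\pi$-separable}.
$$
\end{Lemma}

\begin{proof}
We use induction on $|A|$, taking $N=G$ if $A=1$. Let $M\le A$ be a minimal normal subgroup of $G$. Since $G/M\in E_\pi$, induction gives a subgroup $L\ge M$ of $\pi'$-index such that $G=AL$ and $(A\cap L)/M$ is $\pi$-separable. Take $V$ as in Lemma~\ref{Minimal} and put $N=N_L(V)$.

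By the modular law $L=MN$. Hence $G=AN$, and $|G:N|=|G:L|\,|M:N_M(V)|$ is a $\pi'$-number. The group $M\cap N=N_M(V)$ has the normal $\pi$-Hall subgroup $V$, and $(A\cap N)/(M\cap N)$ embeds in $(A\cap L)/M$. So $A\cap N$ is $\pi$-separable.
\end{proof}

\section{The conjugacy criterion}

In this section we deduce Theorem~\ref{Main} and Corollary~\ref{Criterion} from Lemma~\ref{Supplement}, and then recover two further known results.\medskip

\noindent{\itshape Proof of Theorem~\ref{Main}.}
Let $X/A$ be any $\pi$-Hall subgroup of $G/A$. We show that $X\in C_\pi$; by Lemma~\ref{Base}(1) this covers $X=HA$.

Take $N$ as in Lemma~\ref{Supplement} and put $Y=X\cap N$, so that $X=AY$. The group $Y$ is an extension of $A\cap N$ by the $\pi$-group $X/A$. Hence it is $\pi$-separable, and $Y\in C_\pi$. Let $U$ be a $\pi$-Hall subgroup of $Y$. Both $|G:X|$ and $|X:Y|=|A:A\cap N|=|G:N|$ are $\pi'$-numbers, so $U$ is a $\pi$-Hall subgroup of $X$ and of $G$.

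Any $\pi$-Hall subgroup $K$ of $X$ is a $\pi$-Hall subgroup of $G$. Since $G\in C_\pi$ and $G=NA$, we have $K=U^{na}$ with $n\in N$ and $a\in A$. The subgroup $U^n=K^{a^{-1}}$ lies in both $N$ and $X$, so it is a $\pi$-Hall subgroup of $Y$. Thus $U^n=U^y$ for some $y\in Y$, and $K=U^{ya}$ with $ya\in X$.\qed\medskip

\noindent{\itshape Proof of Corollary~\ref{Criterion}. Necessity.}
Let $X/A$ be a $\pi$-Hall subgroup of $G/A$; one exists by Lemma~\ref{Base}(1). We have just seen that $X\in C_\pi$ and that $X$ contains a $\pi$-Hall subgroup $U$ of $G$. As $X/A$ is a $\pi$-group, $X=UA$. The conjugacy of the $\pi$-Hall subgroups of $G$ now gives $G/A\in C_\pi$.

\noindent{\itshape Sufficiency.}
The $\pi$-Hall subgroups of $X$ are $\pi$-Hall subgroups of $G$, so $G\in E_\pi$. Since $G/A\in C_\pi$, every $\pi$-Hall subgroup of $G$ has a conjugate inside $X$. Since $X\in C_\pi$, these conjugates all lie in one class.\qed\medskip

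Lemma~\ref{Supplement} also yields the lifting result \cite[Corollary~9]{Exist} and the Frattini argument \cite[Theorem~1]{Frat}, from which the two earlier proofs start.

\begin{Cor}\label{Further} {\rm (mod CFSG)}
Let $A$ be a normal subgroup of an $E_\pi$-group $G$.

{\rm (1)} Every $\pi$-Hall subgroup of $G/A$ has the form $UA/A$ for a $\pi$-Hall subgroup $U$ of $G$.

{\rm (2)} $G=AN_G(W)$ for some $\pi$-Hall subgroup $W$ of $A$.
\end{Cor}

\begin{proof}
(1) The construction of $U$ in the proof of Theorem~\ref{Main} requires only $G\in E_\pi$.

(2) Take $N$ as in Lemma~\ref{Supplement}, and let $W$ be a $\pi$-Hall subgroup of $A\cap N$. It is a $\pi$-Hall subgroup of $A$, because $|A:A\cap N|=|G:N|$. The normal subgroup $A\cap N$ of $N$ lies in $C_\pi$, so $N=(A\cap N)N_N(W)$ and $G=AN_G(W)$.
\end{proof}

Conversely, if $W$ is as in (2), then $N_G(W)$ has the properties listed in Lemma~\ref{Supplement}. So that lemma is the Frattini argument of \cite{Frat}, put in a form that passes directly through the induction.

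Notice finally that Theorem~\ref{Main} itself makes a claim about simple groups. Let $S$ be a nonabelian simple $E_\pi$-group, and suppose that $S\le G\le\Aut(S)$, that $G/S$ is a $\pi'$-group, and that $G$ permutes the $k$ classes of $\pi$-Hall subgroups of $S$ transitively. Then $G\in C_\pi$, and the theorem asserts that $k=1$. We know of no proof of even this case that avoids the classification.

\end{document}
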